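\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,xcolor,mdframed,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Gr}{\mathrm{Gr}}
\newenvironment{overview}{\begin{mdframed}[backgroundcolor=blue!5]}{\end{mdframed}}

\begin{document}
\title{A short proof of concurring reduction for Dirac structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguero, Arsie, Frejlich and Mencattini introduced \emph{witnesses} in order to
reduce Dirac structures without destroying their \emph{concurrence}. We observe
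that a witnessed reduction is, at each point, the pushforward by one linear map,
and so commutes with the cotangent product. This gives a one-page proof that
concurring Dirac structures with a common witness have weakly concurring
reductions, which concur as soon as their product is smooth.

The original theorem assumes only weak concurrence, and in that generality it is
false. We prove it under a density condition, and give examples showing that
neither this condition nor the smoothness proviso can be omitted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many integrable systems are obtained by reducing a pair of commuting Poisson
structures along a diagram
\[
 M \stackrel{i}{\longleftarrow} X \stackrel{p}{\longrightarrow} Y,
\]
that is, by passing to a quotient of a submanifold. In the scheme of Marsden and
Ra\c{t}iu \cite{MR}, the reduced bivector is computed with the help of a
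subbundle $E\subset TM|_X$. For fixed $E$ it depends linearly on the ambient
bivector, and this is why commuting structures reduce to commuting ones
\cite{CMP,CFMP}.

In Dirac geometry, the role of the sum of bivectors is played by the
\emph{cotangent product} $L\circledast R$ of Frejlich and Mart\'inez Torres
\cite{FMT}. Dirac structures $L$ and $R$ \emph{concur} if this product is Dirac.
They \emph{concur weakly} if it is involutive, though possibly not smooth.
Aguero, Arsie, Frejlich and Mencattini \cite{AAFM} extended the
Marsden--Ra\c{t}iu conditions on $E$ to Dirac structures, and called a subbundle
satisfying them a \emph{witness}. Their main theorem says that concurrence
survives reduction when there is a common witness. We show that the reason is the
same as for bivectors: the reduction of the product is the product of the
reductions.

\begin{theorem*}[Concurring reduction]
Let $L_M$ and $R_M$ be Dirac structures with a common witness, and let $L_Y$ and
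$R_Y$ be their reductions. Then
\[
 L_Y\circledast R_Y=p_!i^!(L_M\circledast R_M).
\]
If $L_M$ and $R_M$ concur, then $L_Y$ and $R_Y$ concur weakly, and they concur if
$L_Y\circledast R_Y$ is smooth. The same holds if $L_M$ and $R_M$ only concur
weakly, provided that $p(i^{-1}U)$ is dense in $Y$, where $U\subset M$ is the
largest open set over which $L_M\circledast R_M$ is smooth.
\end{theorem*}

The proof occupies Section \ref{sec:proof}. It needs no connections or tubular
neighbourhoods, it invokes no result of \cite{AAFM}, and of the three axioms for
a witness it uses only the one that is pointwise linear algebra. The other two
serve to make the reductions exist; for completeness we prove this as well
(Proposition \ref{pro:existence}).

The theorem appears in \cite{AAFM} in two forms, and we must be precise about
both. The one in the introduction has concurrence as hypothesis and as
conclusion, with constant rank conditions left implicit. It is proved here, and
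the implicit condition, smoothness of $L_Y\circledast R_Y$, is really needed
(Example \ref{ex:smooth}). The other, \cite[Theorem 28]{AAFM}, has weak
concurrence as hypothesis and as conclusion, with no density condition.
\emph{That statement is false}, as Example \ref{ex:weak} shows:

\begin{theorem*}[Failure for weak concurrence]
Any two Poisson structures on $\RR^n$, commuting or not, are the reductions of
two weakly concurring Dirac structures on $\RR^{2n+1}$ with a common witness.
\end{theorem*}

We therefore prove the second form only under the density condition. This
condition is automatic for concurring structures, and also when $X=M$.

\section{Preliminaries}

We follow the notation of \cite{AAFM}. Background on Dirac structures can be
found in \cite{Courant,Bursztyn}.

\subsection{Dirac structures}

The bundle $\TT M=TM\oplus T^*M$ carries the pairing
$\langle u+\xi,v+\eta\rangle=\xi(v)+\eta(u)$ and the Dorfman bracket
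$[u+\xi,v+\eta]=[u,v]+\mathscr{L}_u\eta-\iota_v\dd\xi$. For sections of $\TT M$
put $\Upsilon(a_1,a_2,a_3):=\langle[a_1,a_2],a_3\rangle$, so that
\[
 \Upsilon(u+\xi,v+\eta,w+\zeta)=\zeta([u,v])+(\mathscr{L}_u\eta)(w)-\dd\xi(v,w).
\]
Given a smooth map $\phi$, write $u+\xi\sim_\phi v+\eta$ if $\phi_*u=v$ and
$\xi=\phi^*\eta$. Each of the three terms above is natural, hence
\begin{equation}\label{eq:natural}
 a_k\sim_\phi b_k\quad(k=1,2,3)\qquad\Longrightarrow\qquad
 \Upsilon(a_1,a_2,a_3)=\phi^*\Upsilon(b_1,b_2,b_3).
\end{equation}

A {\bf Lagrangian family} $S$ is a choice of a Lagrangian subspace
$S_x\subset\TT_xM$ for every $x$, and $\Gamma(S)$ is the space of smooth sections
of $\TT M$ with values in $S$. The family is {\bf smooth} if it is a subbundle,
{\bf involutive} if $\Upsilon$ vanishes on $\Gamma(S)$, and {\bf Dirac} if it is
both. Multiplying local sections by bump functions, one sees that an involutive
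family is Dirac over any open set on which it is smooth. We will also use that
the kernel of a vector bundle map, and in particular the intersection of two
subbundles, is a subbundle over an open, dense set.

\subsection{Dirac products}

Let $r:V\to W$ be a linear map, and let $L,R\subset V\oplus V^*$ and
$L'\subset W\oplus W^*$ be Lagrangian. The pushforward and the pullback
\[
 r_!L=\{r(u)+\alpha \mid u+r^*\alpha\in L\},\qquad
 r^!L'=\{u+r^*\alpha \mid r(u)+\alpha\in L'\}
\]
are Lagrangian \cite{Bursztyn}. So is the {\bf cotangent product}
\[
 L\circledast R=\{u+v+\xi \mid u+\xi\in L,\ v+\xi\in R\},
\]
which is the pushforward of $L\times R$ by the addition map of $V$. We have
\begin{equation}\label{eq:product}
 r_!(L\circledast R)=r_!L\circledast r_!R,
\end{equation}
since both sides consist of the elements $r(u)+r(v)+\alpha$ with
$u+r^*\alpha\in L$ and $v+r^*\alpha\in R$. On manifolds, these operations are
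performed pointwise. Following \cite{FMT}, two Dirac structures {\bf concur} if
their cotangent product is Dirac, and {\bf concur weakly} if it is involutive.

\subsection{Dirac reduction and witnesses}

Throughout, $i:X\to M$ is an injective immersion, and $p:X\to Y$ is a surjective
submersion with connected fibres. Put $F=\ker p_*$ and
$I=F\oplus N^*X\subset\TT M|_X$. Then $I^\perp=TX\oplus F^\circ$, and
\[
 \rho:I^\perp\longrightarrow p^*\TT Y,\qquad
 \rho(u+\xi)=p_*u+\alpha\quad\text{where}\quad i^*\xi=p^*\alpha,
\]
is a surjective bundle map with kernel $I$. For a Lagrangian family $L$ on $M$
and an isotropic $J\subset\TT M|_X$, write $L[J]=L\cap J^\perp+J$. By the
definitions, at each $x\in X$,
\[
 p_!i^!(L_x)=\rho(L_x\cap I_x^\perp)=\rho(L[I]_x).
\]
We write $p_!i^!(L)=L_Y$ if this space equals $L_{Y,p(x)}$ for all $x\in X$. When
$L$ and $L_Y$ are Dirac, $L_Y$ is the {\bf Dirac reduction} of $L$.

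\begin{definition}[{\cite[Definition 20]{AAFM}}]
A subbundle $E\subset TM|_X$ is {\bf adapted} if $E\cap TX=F$. An adapted
subbundle is a {\bf witness} for $L$ if:
\begin{enumerate}
 \item[Wit1)] $L[I]$ is smooth;
 \item[Wit2)] $D:=L[E]\cap(N^*X)^\perp$ is involutive along $i$: for each
 connected open $V\subset X$ embedded by $i$, the sections of $\TT M$ which take
 values in $D$ along $V$ are closed under the Dorfman bracket;
 \item[Wit3)] $L\cap E^\perp\subset(N^*X)^\perp$: if $u+\xi\in L|_X$ and $\xi$
 vanishes on $E$, then $u\in TX$.
\end{enumerate}
\end{definition}

\section{Compatibility with concurrence}\label{sec:proof}

\begin{overview}
Reduction commutes with the cotangent product, by linear algebra. It remains to
reduce a single structure, the product, and to see that involutivity descends.
\end{overview}

Let $E$ be adapted and let $x\in X$. Because $p_*$ vanishes on
$E_x\cap T_xX=F_x$, there is a linear map
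\[
 r:T_xM\longrightarrow T_{p(x)}Y,\qquad r|_{T_xX}=p_*,\qquad r|_{E_x}=0.
\]
Fix one. Note that the choice involves no Dirac structure.

\begin{lemma}\label{lem:linear}
If a Lagrangian family $L$ satisfies {\normalfont Wit3)}, then
$p_!i^!(L_x)=r_!(L_x)$.
\end{lemma}

\begin{proof}
An element of $r_!(L_x)$ has the form $r(u)+\alpha$ with $u+r^*\alpha\in L_x$.
The covector $r^*\alpha$ vanishes on $E_x$, so $u\in T_xX$ by Wit3). Since $r$
extends $p_*$, we get $r(u)+\alpha=\rho(u+r^*\alpha)\in p_!i^!(L_x)$. Thus one
Lagrangian subspace is contained in the other, and they are equal.
\end{proof}

\begin{lemma}\label{lem:involutive}
Let $S$ and $S_Y$ be Lagrangian families with $p_!i^!(S)=S_Y$. If $S$ is Dirac
over an open set $U\subset M$, and $p(i^{-1}U)$ is dense in $Y$, then $S_Y$ is
involutive.
\end{lemma}

\begin{proof}
Let $b_1,b_2,b_3\in\Gamma(S_Y)$. Over an open, dense subset $X'$ of $i^{-1}U$,
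the intersection $S\cap I^\perp$ is a vector bundle. On it, $\rho$ has image
$p^*S_Y$, and so has constant rank $\dim Y$. Hence
$b_k\circ p=\rho(u_k+\xi_k)$ for smooth sections $u_k+\xi_k$ of $S\cap I^\perp$
over $X'$. Near any point of $X'$, the map $i$ is an embedding and $S$ is a
vector bundle, so these extend to local sections $a_k$ of $S$. The local section
$u_k+i^*\xi_k$ of $\TT X$ is $i$-related to $a_k$ and $p$-related to $b_k$.
By \eqref{eq:natural},
\[
 p^*\Upsilon(b_1,b_2,b_3)=i^*\Upsilon(a_1,a_2,a_3)=0.
\]
So the smooth function $\Upsilon(b_1,b_2,b_3)$ vanishes on the dense set $p(X')$,
and therefore on $Y$.
\end{proof}

\begin{theorem}[Concurring reduction]\label{thm:main}
Let $L_M$ and $R_M$ be Dirac structures with Dirac reductions $L_Y$ and $R_Y$.
Let $E$ be a common witness, or just an adapted subbundle satisfying
{\normalfont Wit3)} for both. Put $S=L_M\circledast R_M$, and let $U\subset M$ be
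the largest open set over which $S$ is smooth.
\begin{enumerate}[a)]
 \item $L_Y\circledast R_Y=p_!i^!(S)$.
 \item Suppose that $L_M$ and $R_M$ concur or, more generally, that they concur
 weakly and $p(i^{-1}U)$ is dense in $Y$. Then $L_Y$ and $R_Y$ concur weakly.
 They concur if and only if $S[I]$ is smooth.
\end{enumerate}
\end{theorem}

\begin{proof}
The family $S$ satisfies Wit3): if $u+\xi\in L_M$, $v+\xi\in R_M$ and $\xi$
vanishes on $E$, then $u$ and $v$ lie in $TX$, and so does $u+v$. By Lemma
\ref{lem:linear} and \eqref{eq:product}, at every point of $X$,
\[
 L_Y\circledast R_Y=r_!L_M\circledast r_!R_M=r_!S=p_!i^!(S).
\]
This is a). In b), $S$ is Dirac over $U$, so $S_Y:=L_Y\circledast R_Y$ is
involutive by Lemma \ref{lem:involutive}. It is then Dirac exactly when it is
smooth, that is, when $S[I]=\rho^{-1}(p^*S_Y)$ is smooth.
\end{proof}

\begin{remark}
The set $U$ is always dense in $M$. Indeed, $S$ has constant rank and is the
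image, under a bundle map, of the kernel of
\[
 L_M\oplus R_M\longrightarrow T^*M,\qquad (u+\xi,v+\eta)\longmapsto\xi-\eta,
\]
so $S$ is smooth wherever that kernel is. Hence the density condition holds
whenever $X=M$, as in the quotient constructions of
\cite[Sections 8 and 9]{AAFM}. If $L_M$ is Poisson, then so is $L_Y$, by Lemma
\ref{lem:linear}. Both products are then smooth, and both provisos are automatic.
\end{remark}

\section{Further comments and examples}

\subsection{Existence of the reductions}

Theorem \ref{thm:main} takes $L_Y$ and $R_Y$ as given. That a witness produces
them is \cite[Proposition 21]{AAFM}. Here is a direct argument.

\begin{proposition}\label{pro:existence}
A Dirac structure $L$ with a witness $E$ has a Dirac reduction.
\end{proposition}

\begin{proof}
By Wit1), $\Lambda:=\rho(L[I])$ is a subbundle of $p^*\TT Y$. We claim that it is
constant along the fibres of $p$. Put $A=L\cap E^\perp$. By Wit3),
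$D=A+F\subset L[I]$, and the proof of Lemma \ref{lem:linear} shows that
$\rho(A)=\Lambda$.

Near a point of the open, dense subset of $X$ over which $A$ is a bundle, choose
coordinates $(y,z,t)$ on $M$ in which $X$ is locally $\{t=0\}$ and $p(y,z)=y$.
Then $\rho$ just retains the $\partial_y$ and $\dd y$ components. If $a$ extends
a local section of $A$, then $[\partial_{z_j},a]=\partial a/\partial z_j$ lies in
$D$ along $X$, by Wit2). So $\partial\rho(a)/\partial z_j$ lies in $\Lambda$. As
the sections $\rho(a)$ span $\Lambda$, the Grassmannian-valued map
$x\mapsto\Lambda_x$ has zero derivative along $F$. This holds on a dense set,
hence everywhere, and the claim follows because the fibres are connected.

Thus $\Lambda=p^*L_Y$ for a Lagrangian family $L_Y$. It is smooth because $p$ has
local sections, and involutive by Lemma \ref{lem:involutive}.
\end{proof}

\subsection{The two provisos}

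\begin{overview}
Two examples show that the density and smoothness conditions in Theorem
\ref{thm:main} cannot be dropped.
\end{overview}

Involutivity of a non-smooth family $S$ is sometimes taken to mean that
$\Gamma(S)$ is closed under the bracket, as in \cite{FM} and in the proof of
\cite[Theorem 28]{AAFM}. So there are three conditions to consider:
\[
 S\text{ is Dirac}\quad\Longrightarrow\quad
 [\Gamma(S),\Gamma(S)]\subset\Gamma(S)\quad\Longrightarrow\quad
 S\text{ is involutive}.
\]
By Theorem \ref{thm:main}, the first condition on $M$ implies the third on $Y$.
The examples show that the second on $M$ does not imply the third on $Y$, and
that the first on $M$ does not imply the second on $Y$. \emph{Of the nine
implications one could state for a common witness, the one in Theorem
\ref{thm:main} is therefore the only one that holds without further hypotheses.}

\begin{example}[Weak concurrence is not preserved]\label{ex:weak}
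Let $\pi_L$ and $\pi_R$ be any Poisson structures on $Y=\RR^n$. Regard them also
as Poisson structures on $Y\times\RR$, with the last coordinate $t$ a Casimir. On
$M=\RR^n\times\RR^n\times\RR$, consider the submersions
\[
 \phi,\psi:M\to Y\times\RR,\qquad \phi(y,z,t)=(y,t),\qquad
 \psi(y,z,t)=(y+tz,t),
\]
and the Dirac structures $L_M=\phi^!\Gr(\pi_L)$ and $R_M=\psi^!\Gr(\pi_R)$. Take
$X=\{t=0\}$, $p(y,z)=y$ and $E=F$. Then $I$ is spanned by the $\partial_{z_j}$
and $\dd t$, and
\[
 L_M|_X=I\oplus\Gr(\pi_L),\qquad R_M|_X=I\oplus\Gr(\pi_R),
\]
with the graphs taken in the span of the $\partial_{y_j}$ and $\dd y_j$. So the
reductions are $\Gr(\pi_L)$ and $\Gr(\pi_R)$.

\emph{$E$ is a common witness.} We have $L_M[I]=L_M[E]=L_M|_X\subset I^\perp$,
which gives Wit1), Wit3) and $D=L_M|_X$. Sections with values in $D$ along $X$
are locally of the form $a+ta'$ and $b+tb'$, with $a,b\in\Gamma(L_M)$. Along $X$
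their bracket is $[a,b]+\langle a',b\rangle\,\dd t$, which lies in $D$. This
gives Wit2). The same argument applies to $R_M$.

\emph{$L_M$ and $R_M$ concur weakly.} Both contain $\dd t$, and
$\partial_{z_j}\in L_M$, $\partial_{z_j}-t\partial_{y_j}\in R_M$. Where
$t\neq0$, the product $S=L_M\circledast R_M$ therefore contains, and so equals,
$G:=\ker(\dd t)\oplus\RR\,\dd t$. Along $X$ it is $I\oplus\Gr(\pi_L+\pi_R)$,
which meets $G$ in $I$. By continuity, sections of $S$ lie in $G$ everywhere, so
\[
 \Gamma(S)=\{w+f\,\dd t \mid w\in\mathfrak{X}(M),\ f\in C^\infty(M),\
 \dd t(w)=0,\ w|_X\in\Gamma(F)\}.
\]
This space is closed under the bracket, because
\[
 [w+f\,\dd t,\,w'+f'\,\dd t]=[w,w']+(wf'-w'f)\,\dd t.
\]

Now let $n=3$, $\pi_L=\partial_{y_1}\wedge\partial_{y_2}$ and
$\pi_R=y_1\partial_{y_1}\wedge\partial_{y_3}$. The image of
$\pi_L+\pi_R=\partial_{y_1}\wedge(\partial_{y_2}+y_1\partial_{y_3})$ is a contact
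distribution, so this bivector is not Poisson. Thus $L_Y\circledast R_Y$ is
smooth and not involutive, contrary to \cite[Theorem 28]{AAFM}.
\end{example}

\begin{remark}
The example locates the gap in Step 5 of the proof in \cite{AAFM}. That step
takes sections of $L_M$ and $R_M$ along $X$ with equal covector parts, and
extends them to a neighbourhood with equal covector parts. Here every $\dd y_j$
is a common covector along $X$, whereas off $X$ the only common covectors are the
multiples of $\dd t$.
\end{remark}

\begin{example}[The reduced product need not be smooth]\label{ex:smooth}
Let $M=X=\RR^5$, with $p(x,y,z_1,z_2,z_3)=(x,y)$. Put $s=y^2$, $g=y^2z_1$ and
$k=s+g$, and let
\begin{align*}
 L_M&=\Gr(\dd x\wedge\dd s+\dd g\wedge\dd z_2),\\
 R_M&=\{v+\iota_v(\dd k\wedge\dd z_3)+c\,\dd x \mid \dd x(v)=0,\ c\in\RR\}.
\end{align*}
Both are Dirac, the second being the gauge transform of a foliation by a closed
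form. Where $y=0$ we have $\dd s=\dd g=0$, so $L_M=TM$ and
$R_M=\ker(\dd x)\oplus\RR\,\dd x$. Where $y\neq0$, the functions
$(x,s,g,z_2,z_3)$ are local coordinates, in which
\begin{align*}
 L_M&=\langle\partial_x+\dd s,\ \partial_s-\dd x,\ \partial_g+\dd z_2,\
 \partial_{z_2}-\dd g,\ \partial_{z_3}\rangle,\\
 R_M&=\langle\dd x,\ \partial_s-\partial_g,\ \partial_g+\dd z_3,\
 \partial_{z_2},\ \partial_{z_3}-\dd k\rangle,\\
 L_M\circledast R_M&=\langle\partial_x+\dd k,\ \partial_s-\dd x,\
 \partial_s-\partial_g,\ \partial_{z_2},\ \partial_{z_3}\rangle.
\end{align*}
In both cases one reads off
\[
 L_M\circledast R_M=\Gr(\dd x\wedge\dd k),\qquad
 L_Y=\Gr(2y\,\dd x\wedge\dd y),\qquad R_Y=\langle\partial_y,\dd x\rangle.
\]
So $L_M$ and $R_M$ concur. Moreover $E=F$ is a common witness, since $X=M$ and
$L_M[F]=p^!L_Y$, $R_M[F]=p^!R_Y$ are Dirac. However, $L_Y\circledast R_Y$ equals
$\langle\partial_y,\dd x\rangle$ where $y\neq0$, and $TY$ where $y=0$. It is not
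smooth. Its sections are not even closed under the bracket: $\partial_y$ and
$y\,\dd x$ are sections, and $[\partial_y,y\,\dd x]=\dd x$ is not.
\end{example}

\subsection{Comparison with the literature}

\begin{enumerate}[I)]
 \item The only earlier argument we know of for general Dirac structures is that
 of \cite[Section 7]{AAFM}. It factors sections of $L_Y\circledast R_Y$, carries
 the factors to $M$ through two Ehresmann connections, several splittings and a
 tubular neighbourhood, and multiplies them there. Theorem \ref{thm:main}a)
 allows us to multiply first, so that no section is ever factored. Lemma
 \ref{lem:involutive} keeps the last step of that argument, namely related
 sections and density. Identity \eqref{eq:product} is recorded in
 \cite[Section 2.2]{AAFM}.

 \item For a Poisson structure, Lemma \ref{lem:linear} is the classical recipe
 for the reduced tensor: extend a covector so that it annihilates $E$, apply the
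 bivector, and project \cite{MR}, \cite[Section 2]{CFMP}. The extension is our
 $r^*$. Closely related are the description of Marsden--Ra\c{t}iu reduction by
 $L[E]$ in \cite{FZ,CFZ}, and the identity $L[I]=L[E][N^*X]$ in the proof of
 \cite[Proposition 21]{AAFM}. What we add is that a single map $r$ serves for
 $L_M$, for $R_M$ and for their product.

 \item Lemma \ref{lem:involutive} is a variant of the standard fact that smooth
 pullbacks and pushforwards of Dirac structures are Dirac
 \cite[Propositions 5.6 and 5.9]{Bursztyn}, and is proved in the usual way. The
 invariance argument in Proposition \ref{pro:existence} is the one behind the
 Dirac version of Libermann's theorem \cite{FM}.
\end{enumerate}

\end{document}
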